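# A one-step induction for the sailboat theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weidert proved in 2009 that an $n\times n$ ordered bipartite graph avoiding the six-edge "sailboat" has at most $n2^{O(\sqrt{\log n\log\log n})}$ edges. We give a half-page proof that uses one marking rule and induction. It yields the optimal order $n2^{O(\sqrt{\log n})}$ and lowers the constant in the exponent from the previously reported $4$ to $\sqrt{\log 3}+o(1)$, where $\sqrt{\log 3}<1.26$.

## 1. Introduction

Logarithms are binary unless a base is shown. We identify an ordered bipartite graph with its 0–1 biadjacency matrix. A matrix *contains* a pattern $P$ if some submatrix, with rows and columns in their original order, has a 1 wherever $P$ does. Otherwise it is *$P$-free*. Let $\operatorname{ex}(n,P)$ be the maximum number of ones in a $P$-free $n\times n$ matrix; this is $ex_2(n,P)$ in [1]. The *sailboat* is

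$$
S=\begin{pmatrix}1&0&1&0\\ 1&0&0&1\\ 0&1&0&1\end{pmatrix}.
$$

It is called $Q_1$ in [3] and $S_0$ in [4]. It is one of the two smallest acyclic patterns that the reductions of Pach and Tardos [2] do not handle.

### Previous results

- The main theorem of Weidert's thesis [1, Chapter 4] is
$$\operatorname{ex}(n,S)\le n2^{O(\sqrt{\log n\log\log n})}.$$
- Korándi, Tardos, Tomon and Weidert [3, Section 4] explained how their density-increment method improves this to $n2^{O(\sqrt{\log n})}$. According to [4, Section 1.6], the resulting constant in the exponent is $4$.
- Pettie and Tardos [4] proved the lower bound $\operatorname{ex}(n,S)\ge n2^{\sqrt{\log n}-O(\log\log n)}$.
- In 2026, Gishboliner and Li [5] used entropy to prove $\operatorname{ex}(n,P)\le n^{1+O_P(1/\log\log n)}$ for every acyclic $P$. A revised version of that preprint improves this to $n2^{O_P(\sqrt{\log n})}$.

### What is new

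We prove the following explicit inequality directly, without using any earlier result.

**Theorem 1.** *Let $q\ge1$ and $k\ge0$ be integers. An $S$-free matrix with $m$ rows and $n\le q^k$ columns has at most*
$$3^k m+k(q-1)n$$
*ones.*

**Corollary 2.** *For $n\ge 2$ and $t=\sqrt{\log_3 n}$,*
$$\operatorname{ex}(n,S)\le (t+4)\,3^{t}\,n=O\!\left(n\sqrt{\log n}\cdot 2^{\sqrt{\log 3\,\cdot\,\log n}}\right).$$

This implies Weidert's theorem and its improvement in [3]. By the lower bound of [4], the constant $\sqrt{\log 3}=1.258\ldots$ cannot be replaced by a number less than $1$.

## 2. The proof

**Proof of Theorem 1.** We use induction on $k$. If $k=0$, there is at most one column, so there are at most $m$ ones.

Let $k\ge1$. Split the columns into at most $q$ intervals, called *blocks*, each with at most $q^{k-1}$ columns.

> **Marking rule.** For each column $x$ and each block $B$ not containing $x$, consider the rows that have both a 1 in column $x$ and a 1 in $B$. If there are any, choose the topmost one when $B$ is to the right of $x$, and the bottommost one when $B$ is to the left of $x$. Mark the chosen row's 1 in column $x$.

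Marking does not change the matrix. At most $(q-1)n$ ones are marked.

We claim that *the unmarked ones of any row lie in at most three blocks.* Suppose that row $a$ has unmarked ones in four blocks $B_1<B_2<B_3<B_4$. Let two of them lie in columns $x\in B_1$ and $y\in B_4$.

- Row $a$ was considered for the pair $(x,B_3)$ and was not chosen. So some row $b$ above $a$ has ones in column $x$ and in a column $z\in B_3$.
- Row $a$ was considered for the pair $(y,B_2)$ and was not chosen. So some row $c$ below $a$ has ones in column $y$ and in a column $w\in B_2$.

The rows $b<a<c$ and the columns $x<w<z<y$ form a copy of $S$:

$$
\begin{array}{c|cccc}
 &x&w&z&y\\ \hline
b&1& &1& \\
a&1& & &1\\
c& &1& &1
\end{array}
$$

This contradiction proves the claim.

For each block $B$, take the submatrix formed by the $n_B$ columns of $B$ and the $m_B$ rows that have an unmarked 1 in $B$. These submatrices are $S$-free, and together they contain every unmarked 1. We have $\sum_B n_B=n$, and the claim gives $\sum_B m_B\le 3m$. By induction, the total number of ones is at most

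$$
(q-1)n+\sum_B\Big(3^{k-1}m_B+(k-1)(q-1)n_B\Big)\le 3^km+k(q-1)n. \qquad\blacksquare
$$

**Proof of Corollary 2.** Take $k=\lceil t\rceil$ and $q=\lceil 3^t\rceil$. Then $q^k\ge 3^{t^2}=n$, so Theorem 1 gives

$$\operatorname{ex}(n,S)\le 3^{t+1}n+(t+1)3^tn=(t+4)3^tn. \qquad\blacksquare$$

## 3. Comparison and credit

The two earlier arguments specific to $S$ both seek a denser submatrix, which requires control of the degrees.

- The proof in [1] first makes the row degrees equal by splitting vertices. It then counts pairs of ones in a row, selects a dyadic range for their distance, and bounds three types of pairs separately. This gives a denser matrix, and the process is iterated.
- The argument in [3] takes a minimal counterexample and classifies intersections of rows with blocks as light, regular or heavy. It averages over sets of blocks to extract a submatrix in which every row has many ones in every block. A separate embedding statement is then applied.

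The proof above needs no regularization, averaging, weight classes or density increment. It asks only whether a row meets a block. This suffices because rows and columns are counted separately: the marks are charged to columns, which the recursion never duplicates, while the number of rows at most triples.

Several ingredients have precedents. Viewing $S$ as a middle row with one extension above and one below comes from [1]. Placing the four columns in four different blocks comes from [3]. Discarding first or last ones and recursing on blocks of columns are standard in Davenport–Schinzel theory for matrices; see, for example, [6, 7]. Nested interval partitions also appear in [5]. Our contribution is the marking rule indexed by (column, block) pairs, which reduces the whole argument to one induction.

## Appendix. The other theorem of the thesis

The thesis also has an independent result on generalized matchings [1, Chapter 3]. It is not needed above, but we include a short proof for completeness. The method here is not new. It is Geneson's version [9] of the Marcus–Tardos argument [8], arranged to handle all multiplicities at once. For the passage between graphs and matrices, see also [10].

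For a permutation $\pi$ of $\{1,\dots,k\}$, the *$r$-tuple matching* $M$ is the ordered graph on $\{1,\dots,(r+1)k\}$ in which each $i\le k$ is joined to $k+r(\pi(i)-1)+j$ for $j=1,\dots,r$.

**Theorem 3 (Weidert).** *An ordered graph $G$ on $\{1,\dots,n\}$ with no order-preserving copy of $M$ has $O_M(n)$ edges.*

**Proof.** By enlarging $M$, we may assume $r\ge2$. Take the $k\times rk$ biadjacency matrix of $M$ and add a bottom row and $r$ leftmost columns, with new ones exactly where these meet. The result $P$ is a permutation matrix of order $h=k+1$ with each column repeated $r$ times.

Set $A(i,j)=1$ exactly when $i<j$ and $ij$ is an edge of $G$. In a copy of $P$ in $A$, the bottom-left 1 forces all row indices to precede all column indices, which gives a copy of $M$ in $G$. So it suffices to prove that $f(n):=\operatorname{ex}(n,P)=O(n)$.

Put $t=rh^2$ and cut a $P$-free $tn\times tn$ matrix into $t\times t$ squares. Scan each row of squares from left to right, grouping the squares into *chunks*. A chunk ends as soon as some single row has at least $r$ ones in it. The squares left over at the right ends contain at most $rtn$ ones in total.

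Form the $n\times n$ matrix with a 1 at the last square of every chunk. Suppose it contains $P$. In each row of this copy, the chunk ending at the second 1 begins after the first 1. Choosing $r$ ones from a single row of each of these $h$ chunks gives $P$ in the original matrix, a contradiction. Hence there are at most $f(n)$ chunks.

Each row of a chunk has fewer than $r$ ones outside the last square, so a chunk has at most $t(t+r)$ ones. Call a chunk *tall* if it has at least $h$ nonzero rows, and *wide* if some row has at least $rh$ ones in its last square.

- Each row of squares has fewer than $rh2^t$ tall chunks. Otherwise $rh$ of them share $h$ nonzero rows. Since $P$ has a single 1 per column, one suitable column from each of these chunks would give $P$.
- Fewer than $h2^t$ wide chunks end in each column of squares. Otherwise $h$ rows would have ones in the same $rh$ columns.
- Every other chunk has at most $(h-1)(rh+r)=t-r$ ones.

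Thus $f(tn)\le(t-1)f(n)+Cn$ for a constant $C=C(r,h)\ge1$. Since $f(1)\le1$, induction gives $f(t^s)\le Ct^s$ for all $s\ge0$. Padding with zero rows and columns gives $f(n)\le Ctn$ for every $n$. $\blacksquare$
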